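\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Sharp counts of integer colorings with no rainbow\\ 3-term arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g_r(A)$ be the number of $r$-colorings of $A\subseteq[n]$ with no rainbow 3-term arithmetic progression. Li, Broersma and Wang proved that $g_r(A)\le\binom r2 2^{|A|}+2^{n-n/(36\log_2 n)}$ if $|A|\ge(1-\xi)n$ and $\xi$ is small in terms of $r$. We show that the optimal error term is $2^{(\min\{1/2+\xi,\,2/3\}+o(1))n}$, for every $\xi$. It follows that the typical such coloring of a set of density above $2/3$ uses two colors, and the constant $2/3$ is best possible for every $r\ge3$. For $A=[n]$ we determine the second and third terms of the asymptotic expansion, which have orders $2^{n/2}$ and $2^{n/3}$. We also obtain the optimal error term for the cyclic group $\mathbb Z_n$.
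\end{abstract}

\section{Introduction}

Erd\H{o}s and Rothschild \cite{Erd} asked how many edge-colorings without a given monochromatic subgraph an $n$-vertex graph can have. When a rainbow pattern is forbidden instead, the count is often dominated by colorings that have too few colors to contain the pattern. This happens for rainbow triangles in complete graphs \cite{BaLi,BaBH}. Arithmetic versions have been studied for sums \cite{CJLWZ}, for arithmetic progressions \cite{LBW,LWZ}, and recently for Sidon-type equations \cite{LiWa}. Here we count the remaining colorings in the case of 3-term progressions.

A \emph{3-AP} is a set $\{x,x+d,x+2d\}$ with $d\ne0$. An $r$-coloring $c\colon A\to[r]$ of a set $A\subseteq[n]=\{1,\dots,n\}$ is \emph{rainbow-free} if no 3-AP in $A$ receives three different colors. Let $g_r(A)$ be the number of rainbow-free $r$-colorings of $A$, and let $h_r(A)$ be the number of those that use at least three colors. For nonempty $A$,
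\begin{equation}\label{eq:gh}
g_r(A)=\binom r2 2^{|A|}-r^2+2r+h_r(A).
\end{equation}
The main theorem of Li, Broersma and Wang reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{LBW}}]\label{th:LBW}
Let $r\ge3$ and $0<\xi\le 3/(13+8\log_2r)$. If $n$ is sufficiently large and $A\subseteq[n]$ has $|A|\ge(1-\xi)n$, then $g_r(A)\le\binom r22^{|A|}+2^{n-n/(36\log_2n)}$.
\end{theorem}

Lin, Wang and Zhou \cite{LWZ} extended this to progressions of any length. For length three their error term is also $2^{n-\Theta(n/\log n)}$, and we know of no earlier bound of the form $h_r([n])\le(2-\varepsilon)^n$. Our first result removes the density hypothesis and gives the correct exponent.

\begin{theorem}\label{th:dense}
For every integer $r\ge3$ and every $\varepsilon>0$, the following holds for sufficiently large $n$. Let $A\subseteq[n]$ and $m=n-|A|$.
\begin{itemize}
\item[\rm(i)] If $m\le(1/6-\varepsilon)n$, then $h_r(A)\le 3r^3\,2^{n/2+m}$.
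\item[\rm(ii)] For every $m$, we have $h_r(A)\le2^{(2/3+\varepsilon)n}$.
\end{itemize}
Both bounds are sharp. For each $m\le(1/6-\varepsilon)n$, some $A$ of size $n-m$ has $h_r(A)\ge2^{n/2+m}$. For each $m\le n/3$, some $A$ of size $n-m$ has $h_r(A)\ge2^{\min\{n/2+m,\,2n/3\}-O(\log n)}$.
\end{theorem}

Thus the optimal error term in Theorem~\ref{th:LBW} is $2^{(\min\{1/2+\xi,\,2/3\}+o(1))n}$, for every $\xi\in[0,1]$. Theorem~\ref{th:LBW} determines $g_r(A)$ asymptotically only when $A$ misses $O(n/\log n)$ integers. We can now do so down to the exact density threshold, which does not depend on $r$.

\begin{corollary}\label{co:threshold}
Let $r\ge3$ and $\varepsilon>0$. If $A\subseteq[n]$ and $|A|\ge(2/3+\varepsilon)n$, then
$$g_r(A)=\left(\binom r2+O(2^{-\varepsilon n/2})\right)2^{|A|},$$
so almost all rainbow-free $r$-colorings of $A$ use two colors. The constant $2/3$ cannot be lowered.
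\end{corollary}

The estimate follows from \eqref{eq:gh} and Theorem~\ref{th:dense}(ii). For the last assertion, let $A$ consist of the non-multiples of $3$. Each 3-AP in $A$ lies in a single residue class modulo $3$, so $g_r(A)\ge\big(\binom r2^2-o(1)\big)2^{|A|}$.

For the whole interval we can say more. Three families of colorings are relevant.

\begin{definition}\label{de:types}
A coloring of $[n]$ with exactly three colors is
\begin{itemize}
\item[(1)] \emph{pointed} if it is rainbow-free and some color is used exactly once;
\item[(2)] \emph{periodic} if the union of two color classes is a full residue class of $[n]$ modulo $3$;
\item[(3)] \emph{split} if there are colors $i,j$, one used only on odd integers and the other only on even integers, such that the largest integer $a$ of color $i$ and the smallest integer $b$ of color $j$ satisfy $b-a\ge\max\{a,\,n+1-b\}$.
\end{itemize}
Pointed colorings of a subset of $[n]$ are defined in the same way.
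\end{definition}

Periodic colorings are rainbow-free, because a 3-AP meets either one or all three of the residue classes modulo $3$. Split colorings are rainbow-free, because no 3-AP of $[n]$ contains both an integer of color $i$ and an integer of color $j$. Both patterns are known from the problem of maximizing the smallest color class of a rainbow-free 3-coloring \cite{AxFDF,JLMNR}.

\begin{theorem}\label{th:expansion}
For every integer $r\ge3$ there is $\gamma>0$ such that
$$g_r([n])=\binom r2 2^n+\binom r3\Big(\alpha_n2^{\lfloor n/2\rfloor}+\beta_n2^{\lfloor n/3\rfloor}\Big)+O\big(2^{(1/3-\gamma)n}\big),$$
where
$$\begin{array}{c|cccccc}
n\bmod 6&0&1&2&3&4&5\\\hline
\alpha_n&18&24&18&24&18&24\\
\beta_n&51&60&81&45&63&75
\end{array}$$
Moreover, all but $O(2^{(1/3-\gamma)n})$ of the rainbow-free $r$-colorings of $[n]$ with at least three colors are pointed, periodic or split.
\end{theorem}

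Let $g_r(\mathbb Z_n)$ count the $r$-colorings of $\mathbb Z_n$ with no rainbow solution of $x+z=2y$. In \cite{LBW} this number is found exactly for prime $n$, and for general $n$ it is estimated with the error term of Theorem~\ref{th:LBW}. Montejano and Serra \cite{MoSe} describe the structure of the rainbow-free 3-colorings of cyclic groups. Theorem~\ref{th:expansion} gives the following count directly.

\begin{corollary}\label{co:Zn}
For every integer $r\ge3$ there is $\gamma'>0$ such that
$$g_r(\mathbb Z_n)=\binom r22^n+O\big(2^{(1/3-\gamma')n}\big)+\begin{cases}9\binom r32^{n/3}&\text{if }3\mid n,\\0&\text{otherwise.}\end{cases}$$
\end{corollary}

We take two ideas from \cite{LBW}: the container theorem for templates, and the observation that an integer of a third color forces equalities among the other colors. Combining containers with a removal lemma is also standard; see for example \cite{LiSS}. The main new step is an extremal bound for templates with at least three colors (Lemma~\ref{le:template}), together with its stability version.

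Section~\ref{sec:pre} collects the tools we need. Theorems~\ref{th:dense} and~\ref{th:expansion} are proved in Section~\ref{sec:proof}, and Corollary~\ref{co:Zn} in Section~\ref{sec:Zn}.

\section{Notation and preliminaries}\label{sec:pre}

Throughout, $r\ge3$ is fixed and $n$ is large. Asymptotic notation may depend on $r$, but is uniform in $A$. Intervals such as $(z,e]$ are intervals of integers. We use the language of templates from \cite{FaOU}.

\begin{definition}
A \emph{template} is a map $Q\colon[n]\to2^{[r]}$, and $Q(x)$ is the \emph{palette} of $x$. Write $Q(J)=\bigcup_{x\in J}Q(x)$; the \emph{colors of $Q$} are the elements of $Q([n])$. Let $R(Q)$ be the number of ways to choose a 3-AP and give its terms distinct colors from their palettes. We call $Q$ \emph{clean} if $R(Q)=0$ and all palettes have size at most two. Put
$$X=X(Q)=\{x:|Q(x)|=2\},\qquad D=D(Q)=\{x:Q(x)=\emptyset\}.$$
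A coloring $c$ of $A$ is \emph{$\eta$-close} to $Q$ if $c(x)\in Q(x)$ for all but at most $\eta n$ elements $x\in A$.
\end{definition}

For $\eta\le1/2$, there are at most $2^{\theta(\eta)n}$ ways to choose and color a set of at most $\eta n$ integers. Here $\theta(\eta)=H(\eta)+\eta\log_2r$ and $H$ is the binary entropy function, so $\theta(\eta)\to0$ as $\eta\to0$. In particular, at most $2^{|X|+\theta(\eta)n}$ colorings of a given set are $\eta$-close to a given clean template.

We quote three results. The first is an application of the hypergraph container method \cite{BaMS,SaTh}.

\begin{theorem}[{\cite[Theorem 2.3]{LBW}}]\label{th:container}
There is a family $\mathcal C$ of $2^{O(n^{2/3}\log^2n)}$ templates $P$, each with $R(P)\le n^{5/3}$, with the following property. For every $A\subseteq[n]$ and every rainbow-free $r$-coloring $c$ of $A$, some $P\in\mathcal C$ satisfies $c(x)\in P(x)$ for all $x\in A$.
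\end{theorem}

\begin{theorem}[{Green \cite[Theorem 1.5]{Gre}}]\label{th:removal}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds. If $A_1,A_2,A_3$ are subsets of an abelian group of order $N$, and $a_1+a_2+a_3=0$ has at most $\delta N^2$ solutions with $a_i\in A_i$, then all solutions can be destroyed by deleting at most $\varepsilon N$ elements from each $A_i$.
\end{theorem}

\begin{theorem}[Freiman's $3k-4$ theorem; see \cite{Nat}]\label{th:Freiman}
A finite set $B\subseteq\mathbb Z$ with $|B|\ge3$ and $|B+B|\le3|B|-4$ is contained in an arithmetic progression with at most $|B+B|-|B|+1$ terms.
\end{theorem}

\begin{lemma}\label{le:clean}
There are $\eta=o(1)$ and a family $\mathcal Q$ of $2^{o(n)}$ clean templates such that every rainbow-free $r$-coloring of every subset of $[n]$ is $\eta$-close to a member of $\mathcal Q$.
\end{lemma}

\begin{proof}
Take $P\in\mathcal C$ from Theorem~\ref{th:container}, and let $V_i=\{x:i\in P(x)\}$. For distinct colors $i,j,k$, the equation $x-2y+z=0$ has at most $R(P)+n=o(n^2)$ solutions in $V_i\times V_j\times V_k$. It has the same solutions modulo $2n+1$. Apply Theorem~\ref{th:removal} to $V_i,\ -2\cdot V_j,\ V_k$ in $\mathbb Z_{2n+1}$, for each triple of distinct colors. This gives a set of $o(n)$ integers meeting all these solutions, including those with $x=y=z$. Emptying the palettes on this set makes $P$ clean. Let $\mathcal Q$ consist of the resulting templates.
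\end{proof}

The following simple fact will be used repeatedly.

\begin{lemma}\label{le:basic}
Let $Q$ be clean, and let $u,v,w\in[n]$ form a 3-AP in some order. If $u\in X$ and $Q(v)\not\subseteq Q(u)$, then either $w\in D$, or $Q(v)=Q(w)=\{k\}$ for some $k\notin Q(u)$.
\end{lemma}

\begin{proof}
Choose $k\in Q(v)\setminus Q(u)$. If $Q(w)$ contained a color $j\ne k$, a color from $Q(u)\setminus\{j\}$ would complete a rainbow 3-AP. So $Q(w)\subseteq\{k\}$. If equality holds, exchanging $v$ and $w$ gives $Q(v)=\{k\}$.
\end{proof}

Finally, for $x\in[n]$ let $G_x$ be the graph on $[n]\setminus\{x\}$ in which $uv$ is an edge if $\{x,u,v\}$ is a 3-AP. The possible neighbors of $u$ are $2x-u$, $2u-x$ and $(u+x)/2$, so $G_x$ has maximum degree at most three. If a rainbow-free coloring does not use the color of $x$ on a set $U$, then it is constant on each component of $G_x[U]$.

\section{Proofs of Theorems~\ref{th:dense} and~\ref{th:expansion}}\label{sec:proof}

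We begin with three propositions about 3-APs in $[n]$, and then turn to templates. Let $\omega(\ell)$ be the number of $j\in[\ell]$ whose 2-adic valuation is odd. For $0\le\ell\le n$,
\begin{equation}\label{eq:omega}
\omega(\ell)=\lfloor\ell/2\rfloor-\lfloor\ell/4\rfloor+\lfloor\ell/8\rfloor-\dots=\ell/3+O(\log n).
\end{equation}
The case $Y_2=\{1\}$ of the first proposition is the familiar bound for double-free sets \cite{Wan}.

\begin{proposition}\label{pr:connected}
Let $Y\subseteq[n]$ be partitioned into nonempty sets $Y_1,Y_2$ so that no 3-AP in $Y$ meets both. Then $|Y|\le2n/3+O(\log n)$.
\end{proposition}

\begin{proof}
Suppose first that each of $Y_1,Y_2$ contains integers of both parities. Intersect them with a parity class containing at least half of $Y$, to obtain nonempty sets $Y_1',Y_2'$. The midpoints $(u+v)/2$ with $u\in Y_1'$ and $v\in Y_2'$ lie in $[n]\setminus Y$. There are at least $|Y_1'|+|Y_2'|-1$ of them. Hence $n-|Y|\ge|Y|/2-1$, which suffices.

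We may now assume that the elements $z_1<\dots<z_s$ of $Y_2$ have the same parity. Define $\psi\colon Y\cap(z_1,z_s)\to(z_1,z_s)\setminus Y$ as follows. An element $u\in Y_1\cap(z_i,z_{i+1})$ is not the midpoint of $z_i$ and $z_{i+1}$. Let $z$ be the nearer of the two, and put $\psi(u)=2u-z\in(z_i,z_{i+1})\setminus Y$. For $1<i<s$, the integers $z_i\pm1$ are not in $Y_2$, so they are not both in $Y$. Let $\psi(z_i)$ be one that is not in $Y$. Each of the two rules is at most two-to-one, and their images have opposite parities. So $Y$ contains at most two thirds of $(z_1,z_s)$.

The pairs $\{z_s+j/2,\,z_s+j\}$, where $j\le n-z_s$ has odd 2-adic valuation, are disjoint, and none is contained in $Y$. Thus $Y$ misses at least $\omega(n-z_s)$ elements of $(z_s,n]$. Likewise it misses at least $\omega(z_1-1)$ elements of $[1,z_1)$. Now use \eqref{eq:omega}.
\end{proof}

\begin{proposition}\label{pr:one}
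Let $x\in[n]$ and $\kappa_x=\lceil\max\{x-1,n-x\}/2\rceil$.
\begin{itemize}
\item[\rm(i)] $G_x$ has $\kappa_x$ components, and deleting $m$ vertices leaves at most $\kappa_x+m$ components.
\item[\rm(ii)] Every induced subgraph of $G_x$ has at most $2n/3+O(\log n)$ components.
\item[\rm(iii)] The sum $\sum_{x\in[n]}2^{\kappa_x}$ equals $\frac13\alpha_n2^{\lfloor n/2\rfloor}+O(2^{n/4})$, and is at most $6\cdot2^{n/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
The odd part of $|u-x|$ is constant along edges. The vertices for which it equals $j$ form a segment of the path $\dots,x-2j,\,x-j,\,x+j,\,x+2j,\dots$. So there are $\kappa_x$ components, each with a spanning path, and (i) follows.

For (ii), let $Y_1$ contain one vertex from each component and apply Proposition~\ref{pr:connected} with $Y_2=\{x\}$.

The sum in (iii) is at most $2\sum_{\rho=1}^{n-1}2^{\lceil\rho/2\rceil}$, and differs from it by $O(2^{n/4})$. This last expression is $6\cdot2^{\lfloor n/2\rfloor}-8$ for even $n$, and $8\cdot2^{\lfloor n/2\rfloor}-8$ for odd $n$.
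\end{proof}

\begin{proposition}\label{pr:two}
Let $1\le x<y\le n$ and $U\subseteq[n]\setminus\{x,y\}$. Then $G_x[U]\cup G_y[U]$ has at most $n/4+2(n-|U|)+O(n/\log n)$ components.
\end{proposition}

\begin{proof}
Let $d=y-x$ and $K=\{x,y\}\cup\{w\in[x,y]:w\equiv x\equiv y\pmod2\}$. We define a partial map $\varphi$ from $[n]\setminus\{x,y\}$ to itself. For $v\ne(x+y)/2$, let $p$ be the one of $x,y$ nearer to $v$, and let $q$ be the other. Put
$$\varphi(v)=\begin{cases}2v-p&\text{if }2v-p\in[n],\\ (v+q)/2&\text{if }2v-p\notin[n]\text{ and }(v+q)/2\in\mathbb Z\setminus K.\end{cases}$$
In all other cases $\varphi(v)$ is undefined. When defined, $\varphi(v)$ is adjacent to $v$ in $G_x$ or $G_y$. Following $\varphi$, we see that every component contains a vertex mapped outside $U$, or a vertex where $\varphi$ is undefined, or a cycle of $\varphi$. We count these in turn.

Each $w$ has at most two preimages. If $w>y$, the only candidates are $(w+y)/2$ and $2w-x$, and the case $w<x$ is symmetric. Let $x<w<y$. If $w\in K$, the only candidates are $(w+x)/2$ and $(w+y)/2$. If $w\notin K$, at most one of these is an integer. The second rule then adds at most one preimage, since $2w-x>y$ and $2w-y<x$ cannot both hold. So at most $2(n-|U|)$ vertices are mapped outside $U$.

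In $(x,y)$, the map is undefined only at the midpoint. Let $\rho=n-y$, and suppose that $\varphi(y+j)$ is undefined for some $j>0$. Then $\rho/2<j\le\rho$, and $x+(d+j)/2$ is either not an integer or in $K$. The first case occurs for at most $\rho/4+1$ values of $j$. In the second case $j\le d$, and either $j=d$ or $4\mid d+j$. Since $\min\{\rho,d\}-\rho/2\le d/2$, this occurs for at most $d/8+2$ values. Adding the symmetric count to the left of $x$, we find that $\varphi$ is undefined at no more than $n/4+O(1)$ vertices.

A cycle stays in one of $[1,x)$, $(x,y)$ and $(y,n]$, since an orbit can change interval only by entering $(x,y)$, which it never leaves. On each interval $\varphi$ uses two affine maps, and no nonempty composition of them is the identity. On $(x,y)$ this is because both have slope $2$. On $(y,n]$ they are $j\mapsto2j$ and $j\mapsto(j-d)/2$ in the coordinate $j=v-y$, and a composition involving the second sends $0$ to a negative number. The remaining interval is symmetric. Each composition therefore has at most one fixed point, so there are at most $3\cdot2^k$ cycles of length $k$. Hence $O(\sqrt n)$ cycles have length at most $\frac12\log_2n$. The longer cycles are disjoint, so there are $O(n/\log n)$ of them.
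\end{proof}

The next lemma is the central estimate.

\begin{lemma}\label{le:template}
If $Q$ is a clean template with at least three colors, then
$$\text{\rm(i)}\quad|X|\le\frac{2n}3+O(\log n),\qquad\qquad\text{\rm(ii)}\quad|X|\le\frac n3+2|D|+O(1).$$
\end{lemma}

\begin{proof}
(i) We may assume that $X\neq\emptyset$. Fix $u\in X$, and let $Y_1=\{v:Q(v)=Q(u)\}$. If $Y_1\ne X$, let $Y_2=X\setminus Y_1$. Otherwise let $Y_2=\{z\}$ for some $z$ with $Q(z)\not\subseteq Q(u)$. By Lemma~\ref{le:basic}, no 3-AP in $Y_1\cup Y_2$ meets both parts, so Proposition~\ref{pr:connected} applies.

(ii) For an interval $J$, put
$$\sigma(J)=|J|/3+2|D\cap J|-|X\cap J|.$$
We will cut $[n]$ into blocks with $\sigma\ge0$ and one initial interval with $\sigma\ge-O(1)$.

\smallskip\noindent\emph{A charging rule.} Suppose that $J=(z,z+\ell]$ satisfies $|Q(J)|\le2$ and $Q(z)\not\subseteq Q(J)$. Call $z+j\in J$ \emph{free} if $j$ is odd and $j>\ell/2$. If $u=z+j\in X\cap J$ is not free, then one of $z+j/2$ and $z+2j$ is an element of $J$. Its palette is contained in $Q(u)$, so it lies in $D$ by Lemma~\ref{le:basic}. Charge $u$ to this element. Each $w\in D\cap J$ is charged at most twice, and at most once if no element of $X$ lies strictly between $z$ and $w$. There are at most $(\ell+3)/4$ free points, so
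\begin{equation}\label{eq:charge}
|X\cap J|\le(\ell+3)/4+2|D\cap J|.
\end{equation}
For $\ell=2,\dots,8$ the numbers of free points are $0,1,1,2,1,2,2$. Hence $\sigma(J)\ge0$ unless $\ell\in\{1,5\}$. The mirror image of this rule applies to intervals $[z-\ell,z)$.

\smallskip\noindent\emph{The blocks.} Let $t$ be the least integer with $|Q([1,t])|\ge3$. For $e\in X$ with $e\ge t$, let $z=z(e)$ be the largest integer below $e$ with $Q(z)\not\subseteq Q(e)$, and let $\ell=e-z$. The charging rule applies to $(z,e]$, and its mirror image applies to $[1,t)$.

Start with $e=n$. As long as $e\ge t+9$, and either $e\notin X$ or $z(e)\ge t$, remove a block $B$ from the right end of $[1,e]$ as follows, and let $e$ be the new right end.
\begin{itemize}
\item[(B1)] If $e\notin X$, let $B=\{e\}$. Then $\sigma(B)\ge1/3$.
\item[(B2)] If $e\in X$ and $\ell=1$, let $B=\{e-2,e-1,e\}$. By Lemma~\ref{le:basic}, either $e-2\in D$, or $Q(e-2)=Q(e-1)=\{k\}$ with $k\notin Q(e)$. In both cases $\sigma(B)\ge0$. In the second case we call $B$ a \emph{tight triple}.
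\item[(B3)] If $e\in X$, $\ell\ge2$ and $\sigma((z,e])\ge0$, let $B=(z,e]$.
\item[(B4)] If $e\in X$, $\ell\ge2$ and $\sigma((z,e])<0$, let $B=[z-3,e]$.
\end{itemize}
In case (B4) we have $\ell=5$ and $\sigma((z,e])=-1/3$. Both free points $z+3$ and $z+5$ lie in $X$, and every element of $D\cap(z,e]$ is charged twice, so $z+1\notin D$. Suppose that $z-3\notin D$. Lemma~\ref{le:basic} for $\{z-3,z,z+3\}$ gives $Q(z-3)=\{k\}$ with $k\notin Q(e)$. Applied to $\{z-3,z+1,z+5\}$, it then gives $Q(z+1)=\{k\}$, contradicting the choice of $z$. So $z-3\in D$, and $\sigma([z-3,z])\ge4/3+2-3=1/3$. Thus $\sigma(B)\ge0$ in this case too.

\smallskip\noindent\emph{The initial interval.} Every step preserves $e\ge t$. Let $I=[1,e]$ be what remains at the end. Either $e\le t+8$, or $e\in X$ and $z=z(e)<t$. Call $I$ \emph{two-sided} if $e\in X$, $z<t$ and $X\cap[1,t)\ne\emptyset$. If $I$ is not two-sided, then $e\le t+8$ or $X\cap I\subseteq(z,e]$. Applying \eqref{eq:charge} to $[1,t)$ or to $(z,e]$ respectively, we get
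\begin{equation}\label{eq:onesided}
\sigma(I)\ge e/12-O(1).
\end{equation}

Suppose that $I$ is two-sided. Then $Q([1,t))$ and $Q((z,e])$ are pairs of colors. They are different, as only the second contains $Q(t)$. So $X\cap(z,t)=\emptyset$. Use the charging rule on both $[1,t)$ and $(z,e]$. An element of $D$ in their intersection $(z,t)$ is charged at most once from each side. Hence
\begin{equation}\label{eq:twosided}
|X\cap I|\le|X\cap(F_1\cup F_2)|+2|D\cap I|,
\end{equation}
where
$$F_1=\{u\in[1,z]:u\le t/2,\ t-u\text{ odd}\},\qquad F_2=\{u\in[t,e]:u>(e+z)/2,\ u-z\text{ odd}\}.$$
Since $\min\{p,q\}\le(p+2q-|p-q|)/3$, we have
\begin{align}
|F_1|+|F_2|&\le\min\Big\{\frac z2,\frac t4\Big\}+\min\Big\{\frac{e-t}2,\frac{e-z}4\Big\}+O(1)\notag\\
&\le\frac e3-\frac{|2z-t|+|e+z-2t|}{12}+O(1).\label{eq:F}
\end{align}
Thus $\sigma(I)\ge-O(1)$ in all cases. Adding the blocks proves (ii).
\end{proof}

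We next describe the near-equality cases of (ii) when $D$ is small. For distinct colors $i,j,k$, consider the following templates $M$, which we call \emph{models}.
\begin{itemize}
\item A \emph{periodic model} has palette $\{i,j\}$ on a residue class $Z$ modulo $3$, and $\{k\}$ elsewhere.
\item A \emph{split model} has palette $\{i,k\}$ on $U_1$, palette $\{j,k\}$ on $U_2$, and $\{k\}$ elsewhere. Here $U_1$ consists of the integers of one parity in $[1,n/3]$, and $U_2$ of the integers of the other parity in $[2n/3,n]$.
\end{itemize}

\begin{lemma}[Stability]\label{le:stability}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. If $Q$ is a clean template with at least three colors, $|D|\le\delta n$ and $|X|\ge(1/3-\delta)n$, then $Q$ agrees with some model at all but at most $\varepsilon n$ integers.
\end{lemma}

\begin{proof}
Consider a sequence of clean templates with at least three colors, with $n\to\infty$, $|D|=o(n)$ and $|X|\ge n/3-o(n)$. It suffices to show that, along a subsequence, they agree with models outside $o(n)$ integers. We use the decomposition from the previous proof. Since $\sigma([n])\le o(n)$, both $\sigma(I)$ and the sum of $\sigma(B)$ over all blocks are $o(n)$.

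We first show that the blocks other than tight triples cover $o(n)$ integers. Blocks (B1) have $\sigma(B)\ge1/3$. By \eqref{eq:charge}, blocks (B3) with $\ell\ge10$ have $\sigma(B)\ge(\ell-9)/12\ge\ell/120$. Blocks (B4) and non-tight blocks (B2) have bounded length and meet $D$. This leaves blocks $(z,z+\ell]$ of kind (B3) with $\ell\le9$. If $z\notin X$, the next block removed, if any, is of kind (B1). If $z\in X$, then $z+2\ell$ is in $D$ or exceeds $n$, by Lemma~\ref{le:basic}. So there are $o(n)$ of these blocks as well. Passing to a subsequence, we are in one of two cases.

\smallskip\noindent\emph{Case 1: there are $\Omega(n)$ tight triples.} All but $o(n)$ of them have another tight triple immediately to their left. If the right ends $u-3$ and $u$ of two such triples have different palettes, then $u+3$ is in $D$ or exceeds $n$. Hence some pair, say $\{1,2\}$, is the palette of $\Omega(n)$ integers of each parity. If some $v\in X$ had another palette, its midpoints with those of its own parity would give $\Omega(n)$ elements of $D$. So every element of $X$ has palette $\{1,2\}$.

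In particular $I$ is not two-sided, and $|I|=o(n)$ by \eqref{eq:onesided}. The tight triples therefore cover all but $o(n)$ integers, in $o(n)$ runs of consecutive triples. It follows that the set $X_0$ of even elements of $X$ has size $n/6+o(n)$, has diameter $n-o(n)$, and contains two elements at distance $6$. Also, only $n/3+o(n)$ integers have a palette contained in $\{1,2\}$. By Lemma~\ref{le:basic} these include all midpoints of elements of $X_0$, so $|X_0+X_0|\le n/3+o(n)$. By Theorem~\ref{th:Freiman}, $X_0$ lies in a progression with at most $n/6+o(n)$ terms. Its difference divides $6$ and is at least $6-o(1)$, so it equals $6$. All but $o(n)$ odd elements of $X$ are at distance $3$ from an element of $X_0$. Thus $X$ differs in $o(n)$ elements from a residue class $Z$ modulo $3$.

Let $W$ be the set of integers outside $Z$ with a palette $\{k\}$, $k\ge3$. It contains all but $o(n)$ elements of $[n]\setminus Z$. Let $C,C'$ be two residue classes modulo $6$ that have the same parity and are disjoint from $Z$. The midpoint of an element of $C$ and an element of $C'$ lies in $Z$. Given $w_1,w_2\in W\cap C$, we can therefore choose $w'\in W\cap C'$ such that both $(w_1+w')/2$ and $(w_2+w')/2$ lie in $X$. Lemma~\ref{le:basic} gives $Q(w_1)=Q(w')=Q(w_2)$. By symmetry, $Q$ is constant on the even elements of $W$ and on the odd elements of $W$. A tight triple with two elements in $W$ shows that these constants coincide. So $Q$ agrees with a periodic model outside $o(n)$ integers.

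\smallskip\noindent\emph{Case 2: there are $o(n)$ tight triples.} Now $I=[1,e]$ has $e=n-o(n)$, so it is two-sided by \eqref{eq:onesided}. From \eqref{eq:twosided} and \eqref{eq:F} we get $z=n/3+o(n)$ and $t=2n/3+o(n)$, and that $X$ differs from $F_1\cup F_2$ in $o(n)$ elements. Since $(z,t)\not\subseteq D$, the two pairs $Q([1,t))$ and $Q((z,e])$ share a color. Say they are $\{1,3\}$ and $\{2,3\}$, respectively. Every element of $(z,t)\setminus D$ then has palette $\{3\}$.

Suppose that some $w\le z$ with the parity of $F_2$ has $1\in Q(w)$. Its midpoints with the elements of $X\cap F_2$ are $n/6+o(n)$ distinct integers between $n/3-o(n)$ and $2n/3+o(n)$. One of them has palette $\{3\}$, which gives a rainbow 3-AP. So no such $w$ exists. Hence $F_1$ and $F_2$ have opposite parities, and the elements of $[1,z]\setminus D$ with the parity of $F_2$ have palette $\{3\}$. Symmetrically, so do the elements of $[t,e]\setminus D$ with the parity of $F_1$. Thus $Q$ agrees with a split model outside $o(n)$ integers.
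\end{proof}

\begin{lemma}\label{le:counting}
There are $\varepsilon_0,\gamma_0>0$ such that the following holds for every model $M$. Among the rainbow-free $r$-colorings of $[n]$ that use at least three colors and are $\varepsilon_0$-close to $M$, all but $O(2^{(1/3-\gamma_0)n})$ are periodic or split.
\end{lemma}

\begin{proof}
Call $(w,s)\in[n]\times[r]$ \emph{costly} if $G_w$ has at least $n/200$ edges $uv$ for which some choice of colors from $M(u)$ and $M(v)$, together with $s$, gives three distinct colors. Since $G_w$ has maximum degree at most three, these edges contain a matching of size at least $n/1000$.

Let $\varepsilon_0\le1/2000$. We first count the colorings $c$ in which some $(w,c(w))$ is costly. Fix $w$, its color, the set $E=\{u:c(u)\notin M(u)\}$ and the colors on $E$. At least $n/2000$ edges of the matching avoid $E$. On each of them, at least one of the at most four choices allowed by $M$ is forbidden. So the number of these colorings is at most
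$$rn\cdot2^{\theta(\varepsilon_0)n}\cdot2^{n/3+O(1)}\,(3/4)^{n/2000}.$$
This is $O(2^{(1/3-\gamma_0)n})$ if $\varepsilon_0$ and $\gamma_0$ are small. It remains to show that a coloring $c$ with no costly pair is periodic or split.

Let $M$ be periodic. The edges of $G_w$ include the pairs $\{w+d,w+2d\}$, where $d$ runs over the nonzero elements of an interval of length $n/2-O(1)$. If $w\in Z$ and $s\notin\{i,j\}$, the edges with $3\mid d$ make $(w,s)$ costly. If $w\notin Z$ and $s\ne k$, the edges with $3\nmid d$ have exactly one end in $Z$, and they make $(w,s)$ costly. So $c(w)\in M(w)$ for all $w$, and $c$ is periodic.

Let $M$ be split, and let $s\notin\{i,k\}$. Since every palette contains $k$, every edge of $G_w$ meeting $U_1$ counts towards $(w,s)$ being costly. If $w$ has the parity of $U_1$, each $u\in U_1\setminus\{w\}$ has the neighbor $(u+w)/2$. If $w\le0.6n$, each $u\in U_1\setminus\{w\}$ with $u>0.3n$ has the neighbor $2u-w$. In either case there are at least $n/120-O(1)$ such edges, so $(w,s)$ is costly. Hence an integer with color outside $\{i,k\}$ exceeds $0.6n$ and has the parity of $U_2$. Symmetrically, an integer with color outside $\{j,k\}$ is less than $0.4n$ and has the parity of $U_1$. So $c$ uses exactly the colors $i,j,k$.

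Let $a$ be the largest integer of color $i$ and $b$ the smallest of color $j$. The integer $2a-b$ is less than $0.2n$ and has the parity of $U_2$. If it were positive, it would have color $k$ and complete a rainbow 3-AP. So $2a-b\le0$, and likewise $2b-a\ge n+1$. Thus $c$ is split.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Let $N_1$ be the number of pointed colorings of $A$. Assign each of the other colorings counted by $h_r(A)$ to a template $Q\in\mathcal Q$ to which it is $\eta$-close, as in Lemma~\ref{le:clean}. Let $N_2$ count those whose template has at most two colors, and let $N_3$ count the rest.

A pointed coloring is determined by an element $x$ whose color is used once, that color, the pair of other colors, and a choice from this pair for each component of $G_x[A\setminus\{x\}]$. Since $r\binom{r-1}2=3\binom r3$, Proposition~\ref{pr:one} gives
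$$N_1\le\min\Big\{18\binom r32^{n/2+m},\ 2^{2n/3+O(\log n)}\Big\}.$$

For a coloring $c$ counted by $N_2$, there are two colors $i,j$ such that $S=\{x\in A:c(x)\notin\{i,j\}\}$ has size at most $\eta n$. As $c$ uses at least three colors and is not pointed, $S$ has two elements $x<y$. There are $2^{o(n)}$ choices for $i,j$, the set $S$ and the colors on $S$. On $U=A\setminus S$, the coloring is constant on the components of $G_x[U]\cup G_y[U]$. By Propositions~\ref{pr:one}(ii) and~\ref{pr:two},
\begin{equation}\label{eq:N2}
N_2\le2^{\min\{n/4+2m,\ 2n/3\}+o(n)}.
\end{equation}

If some coloring of $A$ is $\eta$-close to $Q$, then $|D(Q)|\le m+\eta n$. So Lemma~\ref{le:template} gives
$$N_3\le2^{\min\{n/3+2m,\ 2n/3\}+o(n)}.$$
These three bounds prove (ii). If $m\le(1/6-\varepsilon)n$, then $n/3+2m\le n/2+m-\varepsilon n$. Hence $h_r(A)\le\big(18\binom r3+o(1)\big)2^{n/2+m}$, which proves (i).

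For sharpness, note that $G_1$ consists of the $\lfloor n/2\rfloor$ paths $1+j,\,1+2j,\,1+4j,\dots$ with $j$ odd. Delete, in increasing order, the vertices $1+j$ for which $j$ has odd 2-adic valuation. No two of these are adjacent. The first $\omega(\lfloor(n-1)/2\rfloor)=n/6+O(\log n)$ of them are interior vertices of their paths, so each of these deletions adds a component. The others are ends of their paths, and deleting them leaves the number of components unchanged. Stop after $m$ deletions. If $\omega(n-1)<m\le n/3$, delete $O(\log n)$ further vertices of $G_1$ arbitrarily to reach $m$.

Let $A$ consist of $1$ and the remaining vertices, and let $\kappa$ be the number of components left. Then $\kappa\ge\min\{n/2+m,2n/3\}-O(\log n)$, and $\kappa=\lfloor n/2\rfloor+m$ if $m\le(1/6-\varepsilon)n$. The colorings in which the color of $1$ is used once give $h_r(A)\ge3\binom r3(2^\kappa-2)$. Both lower bounds follow.
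\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expansion}]
Use the classification from the previous proof with $A=[n]$. By \eqref{eq:N2}, $N_2\le2^{n/4+o(n)}$. Take $\varepsilon_0$ from Lemma~\ref{le:counting}, and take $\delta$ from Lemma~\ref{le:stability} applied with $\varepsilon_0/2$. Templates with $|X|<(1/3-\delta)n$ contribute at most $2^{(1/3-\delta)n+o(n)}$ to $N_3$. Every other coloring counted by $N_3$ is $\varepsilon_0$-close to one of the $O(1)$ models. By Lemma~\ref{le:counting}, the structural assertion holds for any positive $\gamma<\min\{1/12,\delta,\gamma_0\}$. It remains to count the three families.

A coloring that uses one color only at $x$, and two other colors elsewhere, is rainbow-free exactly when it is constant on the components of $G_x$. Only $O(n^2)$ pointed colorings have two colors that are used once. By Proposition~\ref{pr:one}, the number of pointed colorings is
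$$3\binom r3\sum_{x\in[n]}(2^{\kappa_x}-2)+O(n^2)=\binom r3\alpha_n2^{\lfloor n/2\rfloor}+O(2^{n/4}).$$

Let $s\in\{0,1,2\}$ be the residue of $n$ modulo $3$. Summing over the three residue classes $Z$, the number of periodic colorings is
\begin{equation}\label{eq:periodic}
3\binom r3\sum_Z(2^{|Z|}-2)=\binom r3(9+3s)2^{\lfloor n/3\rfloor}+O(1).
\end{equation}

For a split coloring, put $d=b-a$ and $a'=n+1-b$. Then $d$ is odd, $a+a'+d=n+1$ and $1\le a,a'\le d$. In particular $d>n/3$. The colors $i$ and $j$ together cover at most $n/3+O(1)$ integers, so the coloring determines the roles of its three colors. Given the ordered triple of colors and $a,a'$, there are $2^{\lceil a/2\rceil+\lceil a'/2\rceil-2}$ split colorings. Their total number is thus $6\binom r3T_n$, where $T_n$ is the sum of these powers of two.

The terms with $d>n/2$ contribute $O(n^22^{n/4})$ to $T_n$. For an odd $d$ with $n/3<d\le n/2$, the integer $a$ runs over the $3d-n$ elements of $[n+1-2d,d]$. If $n$ is odd, then $a$ and $a'$ have opposite parities, and $d$ contributes $(3d-n)2^{(n-d-2)/2}$. If $n$ is even, then $a$ and $a'$ are both odd in $(3d-n+1)/2$ cases and both even in $(3d-n-1)/2$ cases, and $d$ contributes $(3(3d-n)+1)2^{(n-d-5)/2}$.

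Let $d_0$ be the least odd integer greater than $n/3$, and let $w=3d_0-n$. Sum over $d=d_0+2\nu$, using $\sum_{\nu\ge0}2^{-\nu}=\sum_{\nu\ge0}\nu2^{-\nu}=2$. We obtain $T_n=T_n^*+O(n^22^{n/4})$, where
$$T_n^*=\begin{cases}(w+6)\,2^{(n-d_0)/2}&\text{if $n$ is odd},\\ (3w+19)\,2^{(n-d_0-3)/2}&\text{if $n$ is even}.\end{cases}$$
The values are as follows, and the last two rows add up to $\beta_n$.
$$\begin{array}{c|cccccc}
n\bmod6&0&1&2&3&4&5\\\hline
w&3&2&1&6&5&4\\
6T_n^*/2^{\lfloor n/3\rfloor}&42&48&66&36&51&60\\
9+3s&9&12&15&9&12&15
\end{array}$$

Finally, the overlaps are negligible. A split coloring is constant on $(a,b)$, so for large $n$ it is not periodic. Only $O(n)$ periodic colorings are pointed. In a pointed split coloring, $i$ or $j$ is used once. Since $a,a'\le n/2$, there are $O(n^22^{n/4})$ of these. The formula now follows from \eqref{eq:gh}.
\end{proof}

\section{Rainbow-free colorings of $\mathbb Z_n$}\label{sec:Zn}

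Identify $\mathbb Z_n$ with $[n]$. A rainbow-free coloring of $\mathbb Z_n$ is then a rainbow-free coloring of $[n]$, and so is each of its rotations. This eliminates most pointed and split colorings.

\begin{proof}[Proof of Corollary~\ref{co:Zn}]
Let $\mathcal E$ consist of the exceptional colorings in Theorem~\ref{th:expansion}, together with the pointed colorings in which the color of $\lceil n/2\rceil$ is used once. There are $O(2^{n/4})$ of the latter, by Proposition~\ref{pr:one}(i). So $|\mathcal E|=O(2^{(1/3-\gamma)n})$.

If $3\mid n$, all periodic colorings are rainbow-free in $\mathbb Z_n$, and by \eqref{eq:periodic} there are $9\binom r32^{n/3}+O(1)$ of them. We claim that, apart from these, every rainbow-free coloring $c$ of $\mathbb Z_n$ with at least three colors has a rotation in $\mathcal E$. There are then at most $n|\mathcal E|$ such colorings, and the corollary follows with any $\gamma'<\gamma$.

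We may assume that $c$ is pointed, periodic or split. If it is pointed, rotate an element whose color is used once to $\lceil n/2\rceil$. Otherwise no rotation of $c$ is pointed. Let $k$ be the most frequent color.

Suppose that $c$ is periodic, so $3\nmid n$. The cyclic gaps between consecutive integers not of color $k$ all equal $3$, with exactly one exception. A rotation placing the exceptional gap inside $[n]$ is not periodic. It has no long interval of color $k$, so it is not split either. Hence it lies in $\mathcal E$.

Suppose that $c$ is split. Every rotation has an interval of color $k$ and length at least $n/6-1$, so none is periodic. In a split coloring that is not pointed we have $a,a'\ge3$. Thus $2a\le a+d=n+1-a'\le n-2$, and likewise $2a'\le n-2$. It follows that $a<\lceil n/2\rceil<b$, so $\lceil n/2\rceil$ has color $k$. A rotation that moves an integer of another color to $\lceil n/2\rceil$ is therefore not split, and it lies in $\mathcal E$.
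\end{proof}

\end{document}
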